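# A short proof of Newton's theorem on higher Verlinde categories of reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Newton constructed tensor categories $\mathrm{Ver}_{p^n}(G)$ for connected reductive groups $G$ and established eight of their basic properties. We give a shorter proof of his whole theorem under the same hypotheses. The main step is an elementary criterion: a thick ideal gives rise to an abelian envelope once its simple modules are representable. We prove the criterion from scratch and use no general existence or recognition theorem for abelian envelopes.

## 1. Introduction

### Conventions

The field $k$ is algebraically closed of characteristic $p>0$. Categories and functors are $k$-linear.

A *pseudo-tensor category* is an essentially small, additive, idempotent complete, rigid monoidal category with finite-dimensional Hom spaces and $\operatorname{End}(\mathbf 1)=k$. It is a *tensor category* if it is abelian and its objects have finite length. A *tensor functor* is an exact monoidal functor between tensor categories. It is an *inclusion* if it is full and sends simples to simples. Tensor functors are faithful, and tensoring with a nonzero object of a tensor category is exact and faithful [EGNO, §§4.2–4.3].

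A faithful monoidal functor $\mathcal S\to\mathcal C$ to a tensor category is an *abelian envelope* if, for every tensor category $\mathcal D$, restriction is an equivalence from tensor functors $\mathcal C\to\mathcal D$ to faithful monoidal functors $\mathcal S\to\mathcal D$.

A *thick ideal* $I$ is a class of objects closed under isomorphisms, sums, summands and tensoring with any object. The morphisms factoring through $I$ form a tensor ideal $\langle I\rangle$. For a tensor ideal $\mathcal I$, we write $\operatorname{Ob}\mathcal I$ for the class of objects whose identity lies in $\mathcal I$.

Let $G$ be a connected reductive group with root system $R$. Let $h$ be the largest Coxeter number of a simple factor, with $h=0$ for a torus. Let $\widetilde G=G'\times T_0\to G$ be a finite central cover, where $G'$ is semisimple and simply connected and $T_0$ is a torus. The weight lattices of $G$ and $\widetilde G$ are $X(T)\subseteq\Lambda$. Put

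$$\Lambda_r=\{\lambda\in\Lambda^+:\langle\lambda,\alpha^\vee\rangle<p^r\text{ for all simple }\alpha\},$$
$$A=\{\lambda\in\Lambda^+:\langle\lambda+\rho,\alpha^\vee\rangle<p\text{ for all }\alpha>0\}.$$

We write $L(\lambda),\Delta(\lambda),T(\lambda)$ for the simple, Weyl and indecomposable tilting modules, and $\mathrm{St}_r=L((p^r-1)\rho)$ for the Steinberg module of $\widetilde G$. Frobenius twists $X^{(r)}$ refer to a split $\mathbb F_p$-structure.

Fix $n\ge1$ and put
$$r=n-1,\qquad q=p^r,\qquad \mathrm{St}=\mathrm{St}_r,\qquad \Sigma_n=\Lambda_r+qA.$$
The following definitions are from [N].

- $J_n=J_n(G)$ consists of the sums of $G$-modules $T(\nu)$ with $\nu\in(q-1)\rho+\Lambda^+$. Its subclass $I_n$ consists of those sums in which no $\nu$ lies in $(q-1)\rho+\Sigma_n$.
- $\overline{\mathcal T}_n\subseteq\operatorname{Rep}G$ is the full subcategory of modules $X$ such that $X\otimes\mathrm{St}$ is tilting.
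- $\overline I_n$ consists of the $X\in\overline{\mathcal T}_n$ with $X\otimes S\in I_n$ for some $S\in J_n\setminus I_n$. The largest tensor ideal of $\overline{\mathcal T}_n$ with object class $\overline I_n$ is denoted $\overline{\mathcal I}_n$.
- The representation category of the perfection $G_{\rm perf}$ is the union of the chain $\operatorname{Rep}G\to\operatorname{Rep}G\to\cdots$ of Frobenius twist functors [CW, §3.3.2]. Placing $\overline{\mathcal T}_n$ and $\overline I_n$ in the $n$-th term and taking unions gives $\overline{\mathcal T}_\infty$ and $\overline I_\infty$. The largest tensor ideal with object class $\overline I_\infty$ is denoted $\overline{\mathcal I}_\infty$.

The class $I_n(\mathrm{SL}_2)$ consists of the sums of $T(a)$ with $a\ge p^n-1$. By definition, $\mathrm{Ver}_{p^n}$ is the abelian envelope of the quotient of $\operatorname{Tilt}\mathrm{SL}_2$ by $\mathcal I_n(\mathrm{SL}_2)=\langle I_n(\mathrm{SL}_2)\rangle$.

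### The theorem

**Theorem 1** (Newton [N, Theorem 1]). *Let $p\ge\max(h,2h-4)$. Let $F:\operatorname{Tilt}G\to\operatorname{Tilt}\mathrm{SL}_2$ be restriction along a principal morphism $\phi:\mathrm{SL}_2\to\widetilde G$. Then $\operatorname{Tilt}G/F^{-1}(\mathcal I_n(\mathrm{SL}_2))$ has an abelian envelope $\mathrm{Ver}_{p^n}(G)$, with the following properties.*

1. *Its indecomposable projectives are the images of the $T(\nu)$ with $\nu\in((q-1)\rho+\Sigma_n)\cap X(T)$. It is finite if $G$ is semisimple.*
2. *It is also the abelian envelope of $\overline{\mathcal T}_n/\overline{\mathcal I}_n$.*
3. *Its simple objects are the images of the modules $L(\lambda)\in\overline{\mathcal T}_n$ with $\lambda\in\Sigma_n\cap X(T)$. If $\lambda=\sum_{i=0}^{n-1}p^i\lambda_i$ with $\lambda_i\in\Lambda_1\cap X(T)$ and $\lambda_{n-1}\in A$, then $L(\lambda)\cong\bigotimes_iL(p^i\lambda_i)$ in $\mathrm{Ver}_{p^n}(G)$.*
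4. *Restriction along $\phi$ maps $\overline{\mathcal T}_n(G)$ to $\overline{\mathcal T}_n(\mathrm{SL}_2)$ and induces a tensor functor $\mathrm{Ver}_{p^n}(G)\to\mathrm{Ver}_{p^n}$.*
5. *The Frobenius twist maps $\overline{\mathcal T}_n$ to $\overline{\mathcal T}_{n+1}$ and induces an inclusion $\mathrm{Ver}_{p^n}(G)\hookrightarrow\mathrm{Ver}_{p^{n+1}}(G)$.*
6. *If $p>h$, then $\mathrm{Ver}_{p^n}(G)\simeq\mathrm{Ver}_{p^n}(G/Z)\boxtimes\operatorname{Rep}_{\rm sVec}(Z,z)$. Here $Z$ is the centre of $G$, and $z:\mathbb Z/2\to Z$ is induced by $\phi$.*
7. *The union $\mathrm{Ver}_{p^\infty}(G)=\bigcup_n\mathrm{Ver}_{p^n}(G)$ is the abelian envelope of $\overline{\mathcal T}_\infty/\overline{\mathcal I}_\infty$.*
8. *The functor $\overline{\mathcal T}_n\to\mathrm{Ver}_{p^n}(G)$ sends bounded exact sequences to exact sequences.*

### Previous work

The categories for $n=1$ are due to Gelfand–Kazhdan [GK] and Georgiev–Mathieu [GM], and are studied further in [CEN]. For $G=\mathrm{SL}_2$ they are due to Benson–Etingof–Ostrik [BEO] and Coulembier [C].

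The only proof of Theorem 1 that I know is Newton's. He shows that $J_n\setminus I_n$ is a single cell, and that $I_n$ underlies a unique tensor ideal in an auxiliary category. He then applies an existence theorem of Stroiński [S], in the form [CEO, Theorem 2.4.1]. That theorem needs a finite cell, so general reductive groups are reached through Deligne products and central quotients. The envelope is then transferred to $\overline{\mathcal T}_n$ and to $\operatorname{Tilt}G$, and its simple objects are found afterwards.

### What is new

We find the simple objects first and deduce existence from them.

For $\mathrm{SL}_2$, the proofs in [BEO, C] rest on the fact that all relevant composition factors become tilting after tensoring with $\mathrm{St}$. The corresponding lemma does not carry over to general $G$; see [N, Remark 5.3]. Our observation is that one should take composition series in the category of modules over $J_n/\langle I_n\rangle$, instead of in $\operatorname{Rep}G$. There only the $L(\lambda)$ with $\lambda\in\Sigma_n$ occur, and induction on length works for every $G$. Proposition 2 makes this precise.

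One application of Proposition 2 treats all reductive groups and both source categories. Its universal property then identifies the ideal $F^{-1}(\mathcal I_n(\mathrm{SL}_2))$ and produces the functors in (4) and (5). The following ingredients of [N] are no longer needed:

- the existence theorem of [S, CEO], and all other general theorems on abelian envelopes;
- the cell computation, the uniqueness of the tensor ideal, and the auxiliary category;
- the reduction to quasi-simple groups in the proofs of existence and of (5);
- the classification of tensor ideals in $\operatorname{Tilt}\mathrm{SL}_2$, and the compatibility of $\phi$ with Frobenius;
- the theorem that surjective tensor functors preserve projectives.

The representation-theoretic inputs, listed in §3, are standard facts or earlier results that [N] also uses.

Several ideas are borrowed. The functor category in §2, and the use of splitting to make it a tensor category, come from [BEO]. A condition on simple objects is used in [CEH] to recognise a given tensor category as an envelope. From [N] we keep the category $\overline{\mathcal T}_n$, the description of the simples, the evaluation of characters at roots of unity, and the use of $T(2(p-1)\rho)$ in (5). Our arguments for (6)–(8) are close to Newton's. No result of [N] is assumed.

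## 2. A criterion for abelian envelopes

Let $\mathcal T$ be a symmetric pseudo-tensor category and $\mathcal P$ a thick ideal, viewed as a full subcategory. Let $\mathcal C$ be the category of functors $M:\mathcal P^{\rm op}\to\mathrm{Vec}$ with $\sum_P\dim M(P)<\infty$, where $P$ runs over the isomorphism classes of indecomposables. It is abelian, with objects of finite length and finite-dimensional Hom spaces. For $X\in\mathcal T$ put
$$HX=\operatorname{Hom}_{\mathcal T}(-,X)|_{\mathcal P}.$$

**Proposition 2.** *Assume that*

- *(a) $HX\in\mathcal C$ for all $X\in\mathcal T$;*
- *(b) $H\mathbf 1$ is simple, and every simple object of $\mathcal C$ is isomorphic to $HL$ for some $L\in\mathcal T$.*

*Let $\mathcal S\subseteq\mathcal T$ be a full pseudo-tensor subcategory containing $\mathcal P$, and let $\mathcal K$ be the kernel of $H|_{\mathcal S}$. Then:*

- *(i) $\mathcal C$ is a symmetric tensor category. The functor $H$ is symmetric monoidal and identifies $\mathcal P$ with the projectives of $\mathcal C$.*
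- *(ii) For any tensor category $\mathcal D$, composition with $H$ is an equivalence from tensor functors $\mathcal C\to\mathcal D$ to monoidal functors $\Theta:\mathcal S\to\mathcal D$ that are nonzero on $\mathcal P$. Symmetric functors correspond to symmetric functors.*
- *(iii) Every such $\Theta$ has kernel $\mathcal K$, and $\mathcal C$ is the abelian envelope of $\mathcal S/\mathcal K$.*
- *(iv) If $Hf\ne0$, then the tensor ideal generated by $f$ contains the identity of a nonzero object of $\mathcal P$.*

*Proof.* By Yoneda's lemma, $\operatorname{Hom}(HP,M)=M(P)$ for $P\in\mathcal P$. So $H$ identifies $\mathcal P$ with the projectives of $\mathcal C$, there are enough of them, and $\operatorname{Hom}(HP,HX)=\operatorname{Hom}_{\mathcal T}(P,X)$. We write $P$ for $HP$.

We use the following standard consequence. A functor from $\mathcal P$ to an abelian category extends to a right exact functor on $\mathcal C$, by taking cokernels of presentations, and natural transformations extend uniquely. The same holds in several variables.

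*Step 1: the monoidal structure.* Extend the tensor product of $\mathcal P$ in this way, together with its associativity and symmetry constraints. The pentagon, hexagon and symmetry identities persist by uniqueness.

For $Y\in\mathcal T$, the functor $R_Y:M\mapsto M(-\otimes Y^*)$ is exact, and $R_YHX\cong H(X\otimes Y)$ naturally in $X$. In particular $R_Y$ preserves $\mathcal P$, and hence $\mathcal C$.

Choose projective presentations $P_1\to P_0\to HX\to0$ and $Q_1\to Q_0\to HY\to0$. Applying $R_Y$ to the first and $R_{P_i}$ to the second gives exact sequences
$$P_1\otimes Y\to P_0\otimes Y\to H(X\otimes Y)\to0,\qquad P_i\otimes Q_1\to P_i\otimes Q_0\to P_i\otimes Y\to0.$$
So $H(X\otimes Y)$ is the cokernel of $(P_1\otimes Q_0)\oplus(P_0\otimes Q_1)\to P_0\otimes Q_0$. This cokernel is $HX\otimes HY$ by definition.

The resulting isomorphism $m:HX\otimes HY\to H(X\otimes Y)$ satisfies
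$$m\circ(Ha\otimes Hb)=H(a\otimes b)$$
for all $a:P\to X$ and $b:Q\to Y$ with $P,Q\in\mathcal P$, because $a$ and $b$ factor through $P_0$ and $Q_0$. We may choose $Ha$ and $Hb$ epic, so the formula shows that $m$ is natural and respects associativity and symmetry.

The right exact functors $-\otimes HY$ and $R_Y$ now agree on $\mathcal P$, so they are isomorphic. Thus $-\otimes HY$ is exact. Taking $Y=\mathbf 1$ shows that $H\mathbf 1$ is a unit object, and so $H$ is symmetric monoidal.

*Step 2: splitting.* Let $P\in\mathcal P$. We claim that $M\otimes P$ is projective for every $M\in\mathcal C$. If $M$ is simple, then $M\cong HL$ by (b), and $M\otimes P\cong H(L\otimes P)$ with $L\otimes P\in\mathcal P$. The general case follows by induction on length, because $-\otimes P$ is exact and an extension of projectives is projective. Consequently, **$-\otimes P$ turns every short exact sequence into a split one.**

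*Step 3: rigidity.* Choose an epimorphism $P\to\mathbf 1$ in $\mathcal C$ with $P\in\mathcal P$. Every $M$ is a quotient of $M\otimes P$, so the exact functor $-\otimes P$ is faithful and reflects exactness. By Step 2, the functor $-\otimes(M\otimes P)$ is exact. Hence $-\otimes M$ is exact for every $M$.

Write $M=\operatorname{coker}(d:P_1\to P_0)$ with $P_i\in\mathcal P$. The $P_i$ have duals because $H$ is monoidal. Put $M^*=\ker(d^*:P_0^*\to P_1^*)$.

The restricted evaluation $M^*\otimes P_0\to\mathbf 1$ vanishes on the image of $M^*\otimes P_1$, so it descends to $M^*\otimes M\to\mathbf 1$. The composite $\mathbf 1\to P_0\otimes P_0^*\to M\otimes P_0^*$ is killed by $M\otimes d^*$, so by exactness it lands in $M\otimes M^*$. The two duality identities reduce to those of $P_0$, after composing with the epimorphism $P_0\to M$ and the monomorphism $M^*\to P_0^*$ respectively.

So $\mathcal C$ is rigid. Its unit is simple, so $\operatorname{End}(\mathbf 1)=k$. This proves (i).

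*Step 4: the universal property.* Let $\Theta:\mathcal S\to\mathcal D$ be monoidal, with $\Theta P\neq0$ for some $P\in\mathcal P$. Let $\Psi:\mathcal C\to\mathcal D$ be the right exact extension of $\Theta|_{\mathcal P}$. The monoidal constraint extends to isomorphisms $\Psi M\otimes\Psi N\cong\Psi(M\otimes N)$. These respect associativity, and also symmetry if $\Theta$ does.

By Step 2, the functor $\Psi(-)\otimes\Theta P\cong\Psi(-\otimes P)$ is exact. Since $\Theta P\ne0$, the functor $\Psi$ is exact.

A presentation of $HX$ gives a map $\varepsilon_X:\Psi HX\to\Theta X$, characterised by $\varepsilon_X\circ\Psi Ha=\Theta a$ for all $a:Q\to X$ with $Q\in\mathcal P$. As in Step 1, this formula shows that $\varepsilon$ is natural and respects tensor products. It is invertible on $\mathcal P$. Hence $\varepsilon_X\otimes\Theta P\cong\varepsilon_{X\otimes P}$ is invertible, and so is $\varepsilon_X$. In particular $\Psi\mathbf 1\cong\mathbf 1$. Thus $\Psi$ is a tensor functor with $\Psi H\cong\Theta$.

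Now let $\Psi,\Psi'$ be tensor functors and $\eta:\Psi H|_{\mathcal S}\to\Psi'H|_{\mathcal S}$ a monoidal transformation. Then $\eta|_{\mathcal P}$ extends uniquely to a transformation $\Psi\to\Psi'$, which respects tensor products. The extension equals $\eta_X$ at $HX$, including for $X=\mathbf 1$, by naturality along an epimorphism $Q\to HX$ with $Q\in\mathcal P$. This proves (ii).

Tensor functors are faithful, so $\ker\Theta=\mathcal K$. The functors $\Theta$ in (ii) are therefore exactly the faithful monoidal functors out of $\mathcal S/\mathcal K$. This proves (iii).

For (iv), take $0\ne P\in\mathcal P$. The image $Q=\operatorname{im}(Hf)\otimes P$ of $H(f\otimes P)$ is a nonzero projective. By Step 2, the epimorphism onto $Q$ and the monomorphism out of $Q$ both split. So $\mathrm{id}_Q$ factors through $f\otimes P$ in $\mathcal P$. ∎

## 3. Tilting modules

From now on $p\ge\max(h,2h-4)$. In particular $0\in A$. Besides Weyl's character formula and Steinberg's tensor product theorem, we use the following known facts about $\widetilde G$. Those stated in the literature for simple groups extend to $\widetilde G$ by external tensor products.

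**(T) Standard facts** [J, II.4.16 and Chapter E]. Tilting modules are closed under tensor products and duals, and have no higher Ext groups between them. If $\nu$ is a maximal weight of a tilting module, then $T(\nu)$ is a summand of it. The quotient $T(\nu)/\Delta(\nu)$ is filtered by Weyl modules of lower highest weight. A module $X$ has a good filtration if $\operatorname{Ext}^1(\Delta(\nu),X)=0$ for all $\nu$. For $\nu\in A$ we have $T(\nu)=\Delta(\nu)=L(\nu)$. The module $T(\nu)$ is projective over the Frobenius kernel $\widetilde G_r$ exactly when $\nu\in(q-1)\rho+\Lambda^+$.

**(D) Donkin's tilting module conjecture**, a theorem for $p\ge2h-4$ [BNPS, Theorem 1.2.1]. For every $r$ and every $\lambda\in\Lambda_r$, the module $T(2(q-1)\rho+w_0\lambda)$ is the projective cover of $L(\lambda)$ over $\widetilde G_r\widetilde T$ and over $\widetilde G_r$. Here $\widetilde T$ is the maximal torus and $w_0$ is the longest element of the Weyl group. By [J, E.9], it follows that
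$$T(\nu)\otimes T(\mu)^{(r)}\cong T(\nu+q\mu)\qquad(\nu\in(q-1)\rho+\Lambda_r,\ \mu\in\Lambda^+).$$

**(V) The case $n=1$** [GK, §4], [GM], [CEN, §3.2]. The class $I_1(\widetilde G)$ is a thick ideal of $\operatorname{Tilt}\widetilde G$, with quotient $\mathrm{Ver}_p(\widetilde G)$. Up to conjugacy, $\phi$ restricts to the cocharacter $2\rho^\vee$ on the diagonal torus. Restriction along $\phi$ preserves tilting modules and sends $I_1(\widetilde G)$ into $I_1(\mathrm{SL}_2)$.

(The account in [CEN] assumes $p>h$. A simple factor with Coxeter number $p$ is $\mathrm{SL}_p$. Each of its $T(\mu)$ with $\mu\ne0$ is a summand of a positive tensor power of the natural module, which restricts to $T(p-1)$. So the same statements hold for it.)

**(Z) Invertible objects for $n=1$** [CEN, Proposition 3.3.6], used only for (6). For a simple, simply connected group with $p>h$, each coset of the root lattice contains exactly one $\mu\in A$ such that $L(\mu)$ is invertible in its category $\mathrm{Ver}_p$.

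Write each $\lambda\in\Lambda^+$ as $\lambda_0+q\lambda_1$ with $\lambda_0\in\Lambda_r$ and $\lambda_1\in\Lambda^+$. This expression is unique up to moving characters of $T_0$ between the two terms. Independently of that choice, put
$$P(\lambda)=P_n(\lambda)=T(2(q-1)\rho+w_0\lambda_0+q\lambda_1)\cong P(\lambda_0)\otimes T(\lambda_1)^{(r)}.$$
The map $\lambda_0\mapsto(q-1)\rho+w_0\lambda_0$ is an involution of $\Lambda_r$, and the highest weight of $P(\lambda)$ lies in $\lambda+\mathbb ZR$. So the $P(\lambda)$ with $\lambda\in X(T)^+$ list the indecomposables of $J_n$ without repetition. Those outside $I_n$ are the ones with $\lambda\in\Sigma_n$, that is, with $\lambda_1\in A$.

**Lemma 3.** *The category $\overline{\mathcal T}_n$ is a pseudo-tensor subcategory of $\operatorname{Rep}G$ containing $\operatorname{Tilt}G$, and $J_n$ and $I_n$ are thick ideals in it.*

*Proof.* It suffices to treat $G=\widetilde G$. By (T), $J_n$ is the class of $G_r$-projective tilting modules. So it is a thick ideal of $\operatorname{Tilt}G$, and it contains $X\otimes\mathrm{St}$ for every $X\in\overline{\mathcal T}_n$. Since $T((q-1)\rho+\nu)$ is a summand of $\mathrm{St}\otimes T(\nu)$, we get
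$$\overline{\mathcal T}_n=\{X: X\otimes J_n\subseteq J_n\}.$$
This class is closed under sums, summands and tensor products. It is closed under duals because $\mathrm{St}$ is self-dual.

Let $X\in\overline{\mathcal T}_n$ and $\lambda_1\notin A$. Decomposing $X\otimes P(\lambda_0)\in J_n$ writes $X\otimes P(\lambda)$ as a sum of modules $P(\nu_0)\otimes(T(\nu_1)\otimes T(\lambda_1))^{(r)}$. These lie in $I_n$ because $I_1$ is a thick ideal. ∎

The next lemma is known; for the tilting statement see [KN]. Both parts come from one computation, which we include.

**Lemma 4.** *For $\lambda\in\Sigma_n$, the module $P(\lambda)$ has simple head $L(\lambda)$. The module $L(\lambda)\otimes\mathrm{St}$ is tilting and is not in $I_n(\widetilde G)$.*

*Proof.* Take $G=\widetilde G$, and first let $\nu,\lambda$ be any dominant weights. If $\nu\equiv\lambda\pmod{q\Lambda}$, choose their decompositions with $\nu_0=\lambda_0$. By (D), $\operatorname{Hom}_{G_r}(P(\nu_0),L(\lambda_0))$ is the trivial $G$-module in this case and zero otherwise.

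The module $P(\nu)$ is $G_r$-projective, and $L(\lambda)\cong L(\lambda_0)\otimes L(\lambda_1)^{(r)}$. So the Lyndon–Hochschild–Serre spectral sequence [J, I.6.6] gives
$$\operatorname{Ext}^i_G(P(\nu),L(\lambda))\cong\begin{cases}\operatorname{Ext}^i_G(T(\nu_1),L(\lambda_1))&\text{if }\nu\equiv\lambda\pmod{q\Lambda},\\0&\text{otherwise.}\end{cases}$$
If $\nu\in\Sigma_n$, then $T(\nu_1)=L(\nu_1)$, and the case $i=0$ shows that $P(\nu)$ has head $L(\nu)$.

If $\lambda\in\Sigma_n$, then $L(\lambda_1)$ is tilting, so the groups with $i>0$ vanish for all $\nu$. Put $Y=L(\lambda)\otimes\mathrm{St}$. Since $T(\nu)\otimes\mathrm{St}^*\in J_n$, we get $\operatorname{Ext}^{>0}(T(\nu),Y)=0$ for all $\nu$. Induction on $\nu$, using the filtration of $T(\nu)/\Delta(\nu)$, gives $\operatorname{Ext}^{>0}(\Delta(\nu),Y)=0$. So $Y$ has a good filtration.

The same holds for $Y^*$, because $-w_0\Sigma_n=\Sigma_n$. Thus $Y$ is tilting. Its highest weight is $(q-1)\rho+\lambda$, so it has the summand $T((q-1)\rho+\lambda)\notin I_n$. ∎

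## 4. Proof of Theorem 1

### 4.1. The category, and parts (1)–(3)

Let $\mathcal T=\overline{\mathcal T}_n/\langle I_n\rangle$, and let $\mathcal P$ be the image of $J_n$. By Krull–Schmidt, the indecomposables of $\mathcal P$ are the $P(\lambda)$ with $\lambda\in\Sigma_n\cap X(T)$. We check the hypotheses of Proposition 2.

By Lemma 4, $HX$ can be nonzero at $P(\lambda)$ only if $L(\lambda)$ is a composition factor of $X$. This gives (a).

Let $L=L(\lambda)$ with $\lambda\in\Sigma_n\cap X(T)$. By Lemma 4, $L$ lies in $\overline{\mathcal T}_n$. The functor $HL$ has dimension at most one at $P(\lambda)$ and vanishes at the other indecomposables.

To see that $HL\neq0$, consider the evaluation map $L\otimes\mathrm{St}\otimes\mathrm{St}^*\to L$, whose source is in $J_n(G)$. Suppose it factored through some $N\in I_n$. By adjunction, the identity of $L\otimes\mathrm{St}$ would then factor through $N\otimes\mathrm{St}\in I_n(\widetilde G)$, contrary to Lemma 4.

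So $HL(\lambda)$ is the unique simple quotient of the indecomposable projective $P(\lambda)$. Every simple object is such a quotient, and $\mathbf 1=L(0)$. This gives (b).

Proposition 2 now yields a symmetric tensor category $\mathcal C_n=\mathcal C_n(G)$ and a symmetric monoidal functor $H=H_n:\overline{\mathcal T}_n\to\mathcal C_n$. Parts (ii) and (iii) of the proposition read as follows.

> **(U)** Let $\mathcal S$ be $\operatorname{Tilt}G$ or $\overline{\mathcal T}_n$. Then $\mathcal C_n$ is the abelian envelope of $\mathcal S/\ker(H|_{\mathcal S})$. Suppose a monoidal functor from $\mathcal S$ to a tensor category kills $I_n$ but not all of $J_n$. Then it is isomorphic to $\Psi H|_{\mathcal S}$ for a tensor functor $\Psi$, and its kernel is $\ker(H|_{\mathcal S})$.

We have found the projectives and simples of $\mathcal C_n$, and $\Sigma_n$ is finite when $G$ is semisimple. Applying $H$ to Steinberg's tensor product theorem completes (1) and (3) for $\mathcal C_n$.

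For (2), let $S\in J_n\setminus I_n$. Then $HS\ne0$, so
$$HX=0\iff H(X\otimes S)=0\iff X\otimes S\in I_n.$$
Thus $\operatorname{Ob}(\ker H)=\overline I_n$. Any tensor ideal with this object class contains $\langle I_n\rangle$, and contains the identity of no object of $J_n\setminus I_n$. By Proposition 2(iv), it lies in $\ker H$. Hence $\ker H=\overline{\mathcal I}_n$, and (U) gives (2).

### 4.2. The principal $\mathrm{SL}_2$, and part (4)

For $m\ge1$ let $\zeta_m=e^{\pi i/p^m}$. For a module $X$ over $\widetilde G$ or $\mathrm{SL}_2$, put
$$d_m(X)=\sum_\nu(\dim X_\nu)\,\zeta_m^{\langle\nu,2\rho^\vee\rangle}.$$
This is additive, multiplicative and invariant under restriction along $\phi$. It satisfies $d_n(X^{(r)})=d_1(X)$. Weyl's formula gives
$$d_m(\Delta(\lambda))=\prod_{\alpha>0}\frac{\sin(\pi\langle\lambda+\rho,\alpha^\vee\rangle/p^m)}{\sin(\pi\langle\rho,\alpha^\vee\rangle/p^m)}.\tag{W}$$
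The denominators are positive because $0<\langle\rho,\alpha^\vee\rangle<p$.

For a tilting $\mathrm{SL}_2$-module $U$, we claim that
$$U\in I_m(\mathrm{SL}_2)\iff d_m(U)=0.$$
If $a\le p^m-2$, then $d_m(T(a))>0$, by (W) applied to its Weyl factors. If $a\ge p^m-1$, then by (T) the module $T(a)$ is projective over the $m$-th Frobenius kernel of a root subgroup. It is therefore free on a set of weight vectors. So its character is divisible by $1+x^2+\dots+x^{2(p^m-1)}$, which vanishes at $x=\zeta_m$. This proves the claim.

By (V), it follows that $d_1(T(\mu))=0$ for $\mu\notin A$. So for $\lambda\notin\Sigma_n$,
$$d_n(P(\lambda))=d_n(P(\lambda_0))\,d_1(T(\lambda_1))=0.$$
On the other hand, $\mathrm{St}=\Delta((q-1)\rho)$ has $d_n(\mathrm{St})>0$ by (W).

Therefore the composite
$$\operatorname{Tilt}G\xrightarrow{F}\operatorname{Tilt}\mathrm{SL}_2\to\mathrm{Ver}_{p^n}$$
kills $I_n$ but not $\mathrm{St}\otimes\mathrm{St}^*\in J_n$. Its kernel is $F^{-1}(\mathcal I_n(\mathrm{SL}_2))$. By (U), **$\mathcal C_n(G)$ is the abelian envelope of $\operatorname{Tilt}G/F^{-1}(\mathcal I_n(\mathrm{SL}_2))$.** So $\mathrm{Ver}_{p^n}(G)=\mathcal C_n(G)$ exists. In particular $\mathcal C_n(\mathrm{SL}_2)\simeq\mathrm{Ver}_{p^n}$.

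For (4), write $F$ also for restriction of arbitrary $\widetilde G$-modules. Write $H'$ and $\mathrm{St}'$ for $H$ and $\mathrm{St}$ in the case of $\mathrm{SL}_2$, and let $U=F(\mathrm{St})$.

We have just seen that $H'U\ne0$. So $H'$ sends the evaluation $U^*\otimes U\otimes\mathrm{St}'\to\mathrm{St}'$ to an epimorphism of projectives, which has a section. Lift this section to a module map. Its composite with the evaluation is a nonzero endomorphism of the simple module $\mathrm{St}'$. Hence $\mathrm{St}'$ is a summand of $U^*\otimes U\otimes\mathrm{St}'$.

For $X\in\overline{\mathcal T}_n(G)$, the module $FX\otimes\mathrm{St}'$ is therefore a summand of the tilting module $F(X\otimes\mathrm{St})\otimes U^*\otimes\mathrm{St}'$. So $FX\in\overline{\mathcal T}_n(\mathrm{SL}_2)$. Applying (U) to $H'F:\overline{\mathcal T}_n(G)\to\mathrm{Ver}_{p^n}$ proves (4).

### 4.3. Part (5)

For $X\in\overline{\mathcal T}_n$, the module $X^{(1)}\otimes\mathrm{St}_n\cong\mathrm{St}_1\otimes(X\otimes\mathrm{St}_{n-1})^{(1)}$ is tilting by (D). So $X^{(1)}\in\overline{\mathcal T}_{n+1}$.

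Let $Q=P_2(0)=T(2(p-1)\rho)$. By (D),
$$Q\otimes P_n(\lambda)^{(1)}\cong P_{n+1}(p\lambda).\tag{$*$}$$
The case $\lambda=0$ shows that the surjection $P_{n+1}(0)\to k$, which is unique up to a scalar, factors through $Q\to k$. By §4.1 it survives under $H_{n+1}$. So $H_{n+1}Q\to\mathbf 1$ is nonzero, hence epic.

We have $p\lambda\in\Sigma_{n+1}$ exactly when $\lambda\in\Sigma_n$. By $(*)$, the functor $X\mapsto H_{n+1}(X^{(1)})$ therefore kills $I_n$ but not $P_n(0)$. By (U) it induces a tensor functor $\Psi:\mathcal C_n\to\mathcal C_{n+1}$.

Omit $H$ from the notation, and let $\lambda\in\Sigma_n\cap X(T)$. Then $\Psi L(\lambda)=L(p\lambda)$, so $\Psi$ sends distinct simples to distinct simples. By $(*)$ and the epimorphism $Q\to\mathbf 1$, the object $\Psi P_n(\lambda)$ is a quotient of $P_{n+1}(p\lambda)$. So for $M\in\mathcal C_n$,
$$\dim\operatorname{Hom}(\Psi P_n(\lambda),\Psi M)\le[\Psi M:L(p\lambda)]=[M:L(\lambda)]=\dim\operatorname{Hom}(P_n(\lambda),M).$$
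Since $\Psi$ is faithful, it is bijective on Hom spaces with projective source. Taking a projective presentation of an arbitrary source shows that $\Psi$ is full. This proves (5).

### 4.4. Part (6)

Let $p>h$. If $G$ is a torus, both sides are $\operatorname{Rep}G$. So we may assume that $p$ is odd.

Central characters grade $\mathcal C_n(\widetilde G)$ by $\Lambda/\mathbb ZR$. The category $\mathcal C_n(G)$ is the part with degrees in $X(Z)=X(T)/\mathbb ZR$, and $\mathcal C_n(G/Z)$ is the part of degree zero. Indeed, these statements hold for the categories of projectives and their tensor products.

Let $\Lambda'$ be the weight lattice of $G'$. Applying (Z) to each simple factor gives a group of invertible objects $L(\mu)$ in $\mathcal C_1(\widetilde G)=\mathrm{Ver}_p(\widetilde G)$, with one in each degree in $\Lambda'/\mathbb ZR$.

For such $\mu$, the module $L(\mu)\otimes L(\mu)^*$ is the sum of $k$ and an object of $I_1$. Together with the positivity in (W), this gives $d_1(L(\mu))=1$. Applying the ring homomorphism $\mathbb Z[\zeta_1]\to k$ with $\zeta_1\mapsto-1$ yields
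$$\dim L(\mu)=(-1)^{\langle\mu,2\rho^\vee\rangle}\quad\text{in }k.$$

By (5), the objects $H_nL(q\mu+\chi)$, with $\mu$ as above and $\chi\in X(T_0)$, form a group of invertible objects of $\mathcal C_n(\widetilde G)$. Since $p>h$, the order of $\Lambda'/\mathbb ZR$ is prime to $q$. So this group has exactly one member $E_c$ in each degree $c\in\Lambda/\mathbb ZR$. Since $q$ is odd, the dimension of $E_c$ is $(-1)^{\langle c,2\rho^\vee\rangle}=c(\phi(-1))$.

Let $\mathcal E\subseteq\mathcal C_n(G)$ consist of the sums of the $E_c$ with $c\in X(Z)$. A pointed semisimple symmetric tensor category is determined by its group of invertible objects and their dimensions; see for example [CEN, §1.2]. Thus $\mathcal E\simeq\operatorname{Rep}_{\rm sVec}(Z,z)$.

The tensor product gives a symmetric tensor functor $\mathcal C_n(G/Z)\boxtimes\mathcal E\to\mathcal C_n(G)$. In degree $c$ it is the equivalence $-\otimes E_c$. This proves (6).

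### 4.5. Part (7)

By (5), the functors $H_n$ assemble to a monoidal functor $H_\infty:\overline{\mathcal T}_\infty\to\mathrm{Ver}_{p^\infty}(G)$. Its kernel meets $\overline{\mathcal T}_n$ in $\ker H_n=\overline{\mathcal I}_n$. So its object class is $\overline I_\infty$, and this class meets $\overline{\mathcal T}_n$ in $\overline I_n$. Any tensor ideal with object class $\overline I_\infty$ therefore restricts to a subideal of $\overline{\mathcal I}_n$ for each $n$. Hence $\ker H_\infty=\overline{\mathcal I}_\infty$, and
$$\overline{\mathcal T}_\infty/\overline{\mathcal I}_\infty=\bigcup_n\overline{\mathcal T}_n/\overline{\mathcal I}_n.$$

A faithful monoidal functor out of this union is a compatible system of such functors on its terms. A tensor functor out of $\bigcup_n\mathcal C_n$ is likewise a compatible system of tensor functors. The same holds for monoidal transformations. The universal properties in (2) therefore give (7).

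### 4.6. Part (8)

Let $X_\bullet$ be a bounded exact sequence of $G$-modules with terms in $\overline{\mathcal T}_n$. Then $X_\bullet\otimes P(0)$ is a bounded exact sequence of tilting modules.

Any such sequence $0\to U_1\to\dots\to U_s\to0$ splits. Indeed, dimension shifting from the left shows that $\operatorname{Ext}^{>0}(U_s,-)$ vanishes on the kernel of each differential. So the last surjection splits, its kernel is tilting, and we conclude by induction on $s$.

Thus $HX_\bullet\otimes HP(0)$ is exact. Since $HP(0)\ne0$, the sequence $HX_\bullet$ is exact. This completes the proof of Theorem 1. ∎
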